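\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\detq}{\mathrm{det}_q}
\newcommand{\odg}{\cO(D\backslash GL_q)}
\newcommand{\bx}{\beta^{\xi}}
\newcommand{\row}{\mathsf{r}}
\newcommand{\col}{\mathsf{c}}

\title{Maximal orbits for the adjoint coaction\\ on quantum matrices}
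\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point of the space of $N\times N$ quantum matrices determines a co-orbit
map into the coordinate ring of the quantum general linear group.
Domokos, Fioresi and Lenagan described its kernel, and for diagonal points
its image, when the classical orbit is maximal and the deformation
parameter $q$ is transcendental. We give a necessary and sufficient
condition for their description to hold. The condition involves only the
rank and the diagonal entries of the point. It applies over any field and
for any $q\neq\pm1$, roots of unity included, and it covers singular and
non-diagonal points. When it fails, the growth exponent of the image drops
by at least two. The case $q=-1$ is reduced to the classical one.
\end{abstract}

\section{Introduction}

Let $\kk$ be a field, $q$ a non-zero element of $\kk$, and $N\geq2$.
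Write $A=\cO(M_q)$ for the algebra of $N\times N$ quantum matrices and
$H=\cO(GL_q)$ for the corresponding Hopf algebra. In Sweedler's notation,
with summation signs omitted, the formulas
\[
\beta(h)=h_2\otimes S(h_1)h_3,\qquad \alpha(h)=h_2\otimes h_3S(h_1)
\]
define right coactions of $H$ on $A$. Both deform the conjugation of
matrices. A \emph{point} of $M_q$ is a matrix $\xi$ over $\kk$ such that
$x_{ij}\mapsto\xi_{ij}$ extends to an algebra homomorphism
$\ev_\xi:A\to\kk$. To such a point, Domokos, Fioresi and Lenagan \cite{dfl}
attached the \emph{co-orbit map}
\[
\bx=(\ev_\xi\otimes\id)\circ\beta:A\longrightarrow H.
\]
Their main result \cite[Corollary 5.8]{dfl} is the following quantum form
of a theorem of Kostant \cite{k}. Suppose that $\kk=\mc$, that the
centralizer of $\xi$ has dimension $N$, and that $q$ is transcendental over
the field generated by the entries of $\xi$. Then $\ker\bx$ is the right
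ideal generated by the elements $\tau_r-\tau_r(\xi)$, where
$\tau_1,\dots,\tau_N$ are the basic coinvariants. If $\xi$ is also
diagonal, then $\im\bx$ is the algebra $\odg$ of coinvariants for the left
coaction of the diagonal subgroup. Without the transcendence assumption,
kernel and image are determined in \cite{dfl} only for $N=2$.

Our purpose is to decide exactly when these conclusions hold.
Put $\eta_i=q^{-2i}\xi_{ii}$. For $q^2\neq1$ we prove that $\ker\bx$ is
generated by the $\tau_r-\tau_r(\xi)$ if and only if $\xi$ has rank at
least $N-1$ and
\[
\eta_i\neq q^{2m}\eta_j\qquad\text{whenever } i<j,\ m\geq1,\ \eta_i\neq0 .
\]
For diagonal $\xi$, the same condition is equivalent to $\im\bx=\odg$.
The image of the elements of degree at most $d$ has the classical
dimension, of order $d^{N^2-N}$, when the condition holds, and dimension
$O(d^{N^2-N-2})$ when it fails. Thus the condition singles out the points
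whose quantum orbits are maximal. No restriction is placed on the field or
on the order of $q$. The final section deals with $\alpha$, and with the
additional points that exist for $q=-1$. We do not determine generators of
the kernel at the points where the condition fails.

The algebra $A$ is free over its coinvariants when $q$ is not a root of
unity, by Aizenbud and Yacobi \cite{ay}. Donkin \cite{do} obtained
analogues of the theorems of Kostant and Richardson on the conjugation
module for arbitrary $\kk$ and $q$. Domokos \cite{d} deformed the nilpotent
cone and other maximal orbit closures as quotients of the reflection
equation algebra. For \emph{invertible diagonal} points, our question is
closely tied to Verma modules, through the identification of $H$ with the
locally finite part of the quantized enveloping algebra (see \cite{ltv}
for roots of unity). The inequalities above are then the familiar condition
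for a Verma module to be simple. For these points and $q$ not a root of
unity, the criterion should be regarded as a reformulation of known results
on annihilators and principal series, due to Joseph and Letzter \cite{jl};
see also \cite{kst,vy}. Over $\mc$, at roots of unity of suitably
restricted order, the corresponding theorems on global sections of quantum
differential operators are due to Backelin and Kremnizer \cite{bk} and
Tanisaki \cite{t}. These theories have invertible highest weights, so
singular and non-diagonal points lie outside their scope. For such points,
with $N\geq3$, we know of no description of $\ker\bx$ beyond the
transcendental case of \cite{dfl}.

Our proof does not use the results just listed. Its main step,
Theorem~\ref{thm-core}, is an analogue of Duflo's annihilator theorem that
holds for all $\kk$, all $q$ and all highest weights, including zero. We
prove it by localizing at one quantum minor. It reduces the problem to the
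Borel subgroup, where we use a determinant of Shapovalov type.

We finish the introduction by fixing notation; standard facts can be found
in \cite{ks,pw}. The algebra $A$ has generators $x_{ij}$ and relations
\begin{equation}\label{eq-rel}
\begin{gathered}
x_{ij}x_{il}=qx_{il}x_{ij},\qquad x_{ij}x_{kj}=qx_{kj}x_{ij},\qquad
x_{il}x_{kj}=x_{kj}x_{il},\\
x_{ij}x_{kl}-x_{kl}x_{ij}=(q-q^{-1})x_{il}x_{kj},
\end{gathered}
\end{equation}
for $i<k$ and $j<l$. The lexicographically ordered monomials form a basis.
We write $A_d$ for the component of degree $d$, and $A^{\leq d}$ for the sum
of the components of degree at most $d$. The quantum minor with rows $J$
and columns $J'$ is $[J|J']$. The quantum determinant $\detq$ is central,
$H=A[\detq^{-1}]$, and
\[
\Delta(x_{ij})=\sum_k x_{ik}\otimes x_{kj},\qquad
S(x_{ij})=(-q)^{i-j}[\,\hat\jmath\,|\,\hat\imath\,]\,\detq^{-1},
\]
where $\hat\imath$ is the complement of $\{i\}$. The elements
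\[
\tau_r=\sum_{|J|=r}q^{-2\sum_{j\in J}j}\,[J|J]\qquad(1\leq r\leq N)
\]
commute with each other and satisfy $\beta(\tau_r)=\tau_r\otimes1$, by
\cite{dl}. These are identities over $\mz[q^{\pm1}]$, so they hold over any
base ring. The algebra $H$ is graded by \emph{row degree} and by
\emph{column degree}, with $\row(x_{ij})=\epsilon_i$ and
$\col(x_{ij})=\epsilon_j$ in $\mz^N$. The \emph{weight} is $\col-\row$, and
$\odg$ is the component of row degree zero.

\section{Regular points}

Call a matrix $\xi$ \emph{monotone} if each row and each column has at most
one non-zero entry, and $\xi_{ij}\xi_{kl}\neq0$ with $i<k$ forces $j<l$.
By \eqref{eq-rel}, monotone matrices are points of $M_q$ for every $q$, and
they are the only points when $q^2\neq1$.

A monotone matrix of rank $N$ is diagonal. One of rank $N-1$ is block
diagonal, and all but one of its blocks are non-zero scalars of size $1$.
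The remaining block has non-zero entries exactly on its superdiagonal, or
exactly on its subdiagonal. So a monotone matrix of rank at least $N-1$ is
triangular, and the indices $i$ with $\xi_{ii}=0$ form an interval.

\begin{definition}
A monotone matrix $\xi$ is \emph{$q$-regular} if its rank is at least $N-1$
and the scalars $\eta_i=q^{-2i}\xi_{ii}$ satisfy $\eta_i\neq q^{2m}\eta_j$
whenever $i<j$, $m\geq1$ and $\eta_i\neq0$.
\end{definition}

For $c\in\kk^N$ set $I_c=\sum_r(\tau_r-c_r)A$. Write $I(\xi)$ for $I_c$ with
$c_r=\tau_r(\xi):=\ev_\xi(\tau_r)$.

\begin{theorem}\label{thm-main}
Let $\kk$ be any field, $q\in\kk^*$, and $\xi$ a monotone matrix. The
following are equivalent:
\begin{itemize}
\item[(i)] $\xi$ is $q$-regular;
\item[(ii)] $\ker\bx=I(\xi)$;
\item[(iii)] $\sum_{d\geq0}\dim\bx(A^{\leq d})\,s^d
=(1-s)^{-N^2-1}\prod_{r=1}^N(1-s^r)$.
\end{itemize}
If $\xi$ is diagonal, they are also equivalent to
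\begin{itemize}
\item[(iv)] $\im\bx=\odg$.
\end{itemize}
If $\xi$ is not $q$-regular, then $\dim\bx(A^{\leq d})=O(d^{N^2-N-2})$.
\end{theorem}

The series in (iii) is that of a classical maximal orbit closure. Its
coefficients grow like a positive multiple of $d^{N^2-N}$.

\begin{remark}
If $q$ is transcendental over the field generated by the entries of $\xi$,
then $q$-regularity means that the centralizer of $\xi$ has dimension $N$.
If $q^2$ has finite order $\ell$, it means that the centralizer of the
matrix $(\xi_{ij}^{\ell})$ has dimension $N$. A nilpotent Jordan block is
$q$-regular for every $q$. On the other hand, $\mathrm{diag}(1,a,q^2)$ is
never $q$-regular, even when its eigenvalues are distinct.
\end{remark}

The theorem is proved in Section~\ref{sec-proof}. We record here some
formal observations.

Let $V$ be a right comodule over a Hopf algebra $H'$, with coaction
$v\mapsto v_{(0)}\otimes v_{(1)}$. The largest subcomodule contained in a
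subspace $U$ is
\[
\core(U)=\{v\in V\mid v_{(0)}\otimes v_{(1)}\in U\otimes H'\}.
\]
In particular, $\ker\bx=\core(\ker\ev_\xi)$. Restricting the coaction to the
diagonal subgroup shows that subcomodules of $A$ are graded by weight. We
also have
\begin{equation}\label{eq-prod}
\beta(fg)=f_{(0)}g_2\otimes S(g_1)f_{(1)}g_3 .
\end{equation}
Hence the core of a right ideal is a right ideal, $I_c$ is a subcomodule,
and $I(\xi)\subseteq\ker\bx$. Finally, $\bx$ is a comodule map to
$(H,\Delta)$, and $\im\bx\subseteq\odg$ for diagonal $\xi$. These last facts
are \cite[Propositions 2.3 and 2.6]{dfl}, whose proofs work over any field.

We shall compare different fields by means of the ring
\[
\Lambda=\mz[q^{\pm1}][t_1,\dots,t_N],
\]
in which $q$ and the $t_i$ are indeterminates. The rank of a finite matrix
over a domain cannot increase when the domain is mapped to a field. We
refer to this as \emph{specialization}. To have finite matrices, note that
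the finite-dimensional subcoalgebras $H^{(d)}=\detq^{-d}A_{Nd}$ form an
increasing chain, have monomial bases, and satisfy
\begin{equation}\label{eq-Hd}
\beta(A^{\leq d})\subseteq A^{\leq d}\otimes H^{(d)} .
\end{equation}

\section{The ideal generated by the coinvariants}

We degenerate the $\tau_r$ to elementary symmetric polynomials, an idea
taken from \cite{ay}. Filter $A$ by giving $x_{ij}$ the filtration degree
$N^2-(i-j)^2>0$. In the last relation of \eqref{eq-rel}, the filtration
degree of $x_{il}x_{kj}$ is less than that of $x_{ij}x_{kl}$ by
$2(k-i)(l-j)$. So $\mathrm{gr}\,A$ is a quantum affine space, in which
variables from different rows and columns commute. In particular, ordered
monomials form a basis of $A$ for \emph{any} ordering of the variables.

By the rearrangement inequality, the symbol of a quantum minor is its main
diagonal term. Thus the symbol of $\tau_r-c_r$ is
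$e_r(q^{-2}x_{11},\dots,q^{-2N}x_{NN})$, where $e_r$ is the elementary
symmetric polynomial. The symbols of
\[
\omega=[1,\dots,N-1\,|\,2,\dots,N],\qquad
\omega'=[2,\dots,N\,|\,1,\dots,N-1]
\]
are $x_{12}x_{23}\cdots x_{N-1,N}$ and $x_{21}x_{32}\cdots x_{N,N-1}$.
These two minors commute with each generator up to a power of $q$. Indeed,
$x_{1N}$ and $x_{N1}$ commute in this sense with every bihomogeneous element
of $H$, and we may apply $S$.

A \emph{reduced monomial} is a product of
$x_{11}^{b_1}\cdots x_{NN}^{b_N}$, where $0\leq b_i<i$, with an ordered
monomial in the off-diagonal variables, taken in this order.

\begin{lemma}\label{lem-basis}
Let $c\in\kk^N$.
\begin{itemize}
\item[(a)] The products $\prod_r(\tau_r-c_r)^{n_r}\cdot v$, with $v$
reduced, form a basis of $A$. Those of degree at most $d$ form a basis of
$A^{\leq d}$, and those with some $n_r>0$ form a basis of $I_c$. This also
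holds over the base ring $\Lambda$.
\item[(b)] If $f\omega\in I_c$, then $f\in I_c$.
\end{itemize}
\end{lemma}

\begin{proof}
Over any commutative ring, the monomials $y_1^{b_1}\cdots y_N^{b_N}$ with
$b_i<i$ are a basis of the polynomial ring in $y_1,\dots,y_N$ over the
symmetric polynomials. So the symbols of the products in (a) are a basis of
$\mathrm{gr}\,A$, and the products are a basis of $A$. The symbol of each
product has the same ordinary degree as the product. Therefore the products
of degree at most $d$ span $A^{\leq d}$. The assertion about $I_c$ follows
because the $\tau_r$ commute.

For (b), suppose that $f\notin I_c$. We may take $f$ to be a non-zero
combination of reduced monomials. The symbol of $f\omega$ is then a
non-zero combination of symbols of reduced monomials. The symbol of a
non-zero element of $I_c$ lies in the span of the other basis vectors of
$\mathrm{gr}\,A$. Hence $f\omega\notin I_c$.
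\end{proof}

\begin{proposition}\label{prop-rank}
If $\xi$ is monotone of rank at most $N-2$, then
$\dim\bx(A^{\leq d})=O(d^{N^2-N-2})$.
\end{proposition}

\begin{proof}
The minors of size $N-1$ span a subcomodule, and they vanish at $\xi$. So
the right ideal $\ker\bx$ contains $I(\xi)+A\omega+A\omega'$. Argue by
induction on the filtration degree, using Lemma~\ref{lem-basis}(a). Modulo
$\ker\bx$, the $n$th filtration step is spanned by those of its reduced
monomials that are divisible by neither of the symbols of $\omega$ and
$\omega'$. Such a monomial omits a superdiagonal variable and a subdiagonal
variable, so their number is $O(n^{N^2-N-2})$. Finally, $A^{\leq d}$ lies in
the step with $n=N^2d$.
\end{proof}

\section{Restriction to triangular matrices}

Let $\fb$, $\fa_0$ and $\fc$ be the two-sided ideals of $A$ generated
respectively by the $x_{ij}$ with $i>j$, by the $x_{ij}$ with $i\geq j$, and
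by the first column. If a member of one of these generating sets occurs on
the left side of the last relation of \eqref{eq-rel}, then $x_{kj}$ belongs
to that set. Consequently each ideal is spanned by the ordered monomials
containing one of its generators, for any ordering of the variables.

In $A/\fb$ the diagonal variables commute, and an element $f$ of weight
$\nu$ satisfies
\begin{equation}\label{eq-diag}
fx_{ii}=q^{\nu_i}x_{ii}f .
\end{equation}
For $t\in\kk^N$ set
\[
\fa_t=\fb+\sum_i(x_{ii}-t_i)A,\qquad M(t)=A/\fa_t,\qquad
c(t)_r=e_r(q^{-2}t_1,\dots,q^{-2N}t_N).
\]
For $t=0$ this agrees with the earlier $\fa_0$. The right $A$-module $M(t)$
plays the part of a Verma module. It has a basis of ordered monomials in
the $x_{ij}$ with $i<j$, and $\tau_r-c(t)_r\in\fa_t$.

\begin{theorem}\label{thm-core}
For every $t\in\kk^N$ we have $\core(\fa_t)=I_{c(t)}$.
\end{theorem}

The proof removes one column at a time. The key step is the following.

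\begin{lemma}\label{lem-column}
We have $\core(\fc+I_0)=I_0$.
\end{lemma}

\begin{proof}
Only the inclusion from left to right needs proof. Define a linear map
$\Psi$ on $A\otimes H$ by $\Psi(a\otimes h)=a_{(0)}\otimes S(a_{(1)})h$.
Then $\Psi\beta(f)=f\otimes1$, and $\Psi$ preserves $I_0\otimes H$.
The ideal $\fc$ is spanned by the elements $bx_{i1}$ with $b\in A$.
By \eqref{eq-prod},
\[
\Psi(bx_{i1}\otimes h)=\sum_{k,j}b_{(0)}x_{kj}\otimes
S(x_{j1})\,S(b_{(1)})S^2(x_{ik})h .
\]
So if $f\in\core(\fc+I_0)$, then $f\otimes1$ is the sum of an element of
$I_0\otimes H$ and elements of the form
\begin{equation}\label{eq-special}
\sum_j b'x_{kj}\otimes S(x_{j1})h'\qquad(b'\in A,\ h'\in H).
\end{equation}

Let $\widehat A$ be the skew Laurent extension of $A[\omega^{-1}]$ by an
element $w$ such that $wx_{i1}=qx_{i1}w$ and $wx_{ij}=x_{ij}w$ for $j>1$.
The matrix
\[
\begin{pmatrix}
w&0&\cdots&0\\
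x_{11}&x_{12}&\cdots&x_{1N}\\
\vdots&\vdots&&\vdots\\
x_{N-1,1}&x_{N-1,2}&\cdots&x_{N-1,N}
\end{pmatrix}
\]
satisfies \eqref{eq-rel}, and its quantum determinant $w\omega$ is
invertible. It therefore defines an algebra homomorphism
$\varphi:H\to\widehat A$. The formula for the antipode gives
\[
\varphi(S(x_{j1}))=(-q)^{j-1}[1,\dots,N-1\,|\,\hat\jmath\,]\,(w\omega)^{-1}.
\]
Now $(-q)^{j-N}[1,\dots,N-1\,|\,\hat\jmath\,]=S(x_{jN})\detq$, and
$\sum_jx_{kj}S(x_{jN})=\delta_{kN}$. Hence
\[
\sum_jx_{kj}\,\varphi(S(x_{j1}))=(-q)^{N-1}\delta_{kN}\,\detq\,(w\omega)^{-1}.
\]
Apply the map $a\otimes h\mapsto a\varphi(h)$ to our expression for
$f\otimes1$. The elements \eqref{eq-special} are sent into
$\detq\widehat A$, because $\detq$ is central in $A$. As $\detq$ is a scalar
multiple of $\tau_N$, we obtain $f\in I_0\widehat A$. Taking the coefficient
of $w^0$ gives $f\in I_0A[\omega^{-1}]$. Thus $f\omega^n\in I_0$ for some
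$n$, and $f\in I_0$ by Lemma~\ref{lem-basis}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-core}]
The subcomodule $I_{c(t)}$ lies in $\fa_t$, so we must prove that
$\core(\fa_t)\subseteq I_{c(t)}$.

First let $t=0$. We use induction on $N$, the statement being trivial for
$N=1$. Let $A'$ be the algebra of quantum matrices generated by the
$x_{ij}$ with $i,j\geq2$. Denote the objects attached to it by $H'$,
$\beta'$, $\fa_0'$, $I_0'$ and $\tau_r'$. There is a Hopf algebra surjection
$H\to H'$ sending $x_{11}$ to $1$ and the rest of the first row and column
to $0$. Through it $A$ becomes an $H'$-comodule, and \eqref{eq-prod} shows
that $\fc$ is a subcomodule.

Let $Y$ be the subalgebra generated by $x_{12},\dots,x_{1N}$. It is an
$H'$-comodule algebra under $x_{1j}\mapsto\sum_{k\geq2}x_{1k}\otimes x_{kj}$.
Multiplication identifies $A'\otimes Y$ with $A/\fc$. By \eqref{eq-prod},
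this is an isomorphism of $H'$-comodules when $A'\otimes Y$ has the tensor
product coaction. The image of $\fa_0$ is $\fa_0'\otimes Y$.

Choose a basis $(y_s)$ of $Y$, with coaction
$y_s\mapsto\sum_uy_u\otimes h_{us}$. Let $\sum_sf_s\otimes y_s$ be the image
of an element of $\core(\fa_0)$. For each $u$ we have
\[
\sum_s\beta'(f_s)(1\otimes h_{us})\in\fa_0'\otimes H'.
\]
Multiply on the right by $1\otimes S^{-1}(h_{vu})$ and sum over $u$. Since
$\sum_uh_{us}S^{-1}(h_{vu})=\delta_{vs}$, we get
$\beta'(f_v)\in\fa_0'\otimes H'$. By induction $f_v\in I_0'$ for every $v$.
Moreover $\tau_r\equiv q^{-2r}\tau_r'$ modulo $\fc$ for $r<N$. Therefore
$\core(\fa_0)\subseteq\fc+I_0$, and Lemma~\ref{lem-column} gives
$\core(\fa_0)\subseteq I_0$.

Now let $t$ be arbitrary. The monomial basis, with the diagonal variables
placed first, shows that the degree $d$ component of any element of
$\fa_t\cap A^{\leq d}$ lies in $\fa_0$. Let $f\in\core(\fa_t)$ have degree
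$d$. Since each $A_n$ is a subcomodule, the top component of $f$ lies in
$\core(\fa_0)=I_0$. Write this component as $\sum_r\tau_rg_r$ with
$g_r\in A_{d-r}$. Then $f-\sum_r(\tau_r-c(t)_r)g_r$ belongs to
$\core(\fa_t)$ and has smaller degree. Induction on $d$ finishes the proof.
\end{proof}

\section{Co-orbit maps for the Borel subgroup}

Let $\cO(B)=H/\fb H$. This Hopf algebra is obtained from $A/\fb$ by
inverting the $x_{ii}$, which are group-like there. The coaction $\beta$
induces a coaction of $\cO(B)$ on $A/\fb$ for which the $x_{ii}$ are
coinvariant. By \eqref{eq-prod} it descends to a coaction
\[
\delta:M(t)\to M(t)\otimes\cO(B).
\]
The map $\delta$ preserves the total weight. The weights of $M(t)$ and of
$\cO(B)$ are sums of the roots $\epsilon_j-\epsilon_i$ with $i<j$, and the
weight spaces of $M(t)$ are finite-dimensional.

If $\xi$ is an upper triangular point with diagonal $t$, then $\ev_\xi$
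factors through $M(t)$. Set
\[
\bx_B=(\ev_\xi\otimes\id)\circ\delta:M(t)\to\cO(B).
\]
This is the map induced by $\bx$, and its kernel is the core of
$\ker\ev_\xi$ in $M(t)$. If $\bx_B$ is injective, then $\ker\bx$ is a
subcomodule of $A$ contained in $\fa_t$. So Theorem~\ref{thm-core} has the
following consequence.

\begin{corollary}\label{cor-borel}
If $\bx_B$ is injective, then $\ker\bx=I(\xi)$.
\end{corollary}

The aim of this section is to prove the next result.

\begin{proposition}\label{prop-borel}
If $\xi$ is upper triangular and $q$-regular, then $\bx_B$ is injective.
\end{proposition}

We begin with two special cases.

\begin{lemma}\label{lem-leading}
The map $\bx_B$ is injective in each of the following cases:
\begin{itemize}
\item[(a)] the base field is $\kk(\zeta)$, with $\zeta$ an indeterminate,
and $\xi=\mathrm{diag}(\zeta,\zeta^2,\dots,\zeta^N)$;
\item[(b)] the non-zero entries of $\xi$ are exactly its superdiagonal
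entries.
\end{itemize}
\end{lemma}

\begin{proof}
In case (b), replacing the superdiagonal entries by other non-zero scalars
multiplies $\ev_\xi$ by a non-zero scalar on each weight space of $M(0)$.
This does not change the core of its kernel. After extending scalars, we
may thus assume in both cases that the non-zero entries of $\xi$ are
$\xi_{i,i+e}=\zeta^i$, where $e=0$ or $e=1$.

Let $v=x_{i_1j_1}\cdots x_{i_nj_n}$ be a lexicographically ordered basis
monomial. Then
\[
\bx_B(v)=\sum_{i_s\leq a_s\leq j_s-e}\zeta^{a_1+\dots+a_n}
S(x_{i_na_n})\cdots S(x_{i_1a_1})\,x_{a_1+e,j_1}\cdots x_{a_n+e,j_n}.
\]
After division by $\zeta^{i_1+\dots+i_n}$, this is a polynomial in $\zeta$
with constant term
\[
x_{i_1i_1}^{-1}\cdots x_{i_ni_n}^{-1}\;x_{i_1+e,j_1}\cdots x_{i_n+e,j_n}.
\]
Up to a power of $q$, this term is a basis monomial of $\cO(B)$. It
determines $v$. For $e=0$ that is clear. For $e=1$, let $n_{ij}$ be the
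exponent of $x_{ij}$ in $v$. The off-diagonal exponents of the constant term
give the $n_{ij}$ with $j>i+1$. The exponent of $x_{ii}$ is
$n_{i-1,i}-\sum_{j>i}n_{ij}$, where $n_{01}=0$, and this gives
$n_{12},n_{23},\dots$ in turn.

So the constant terms are linearly independent over $\kk$. It follows that
the $\bx_B(v)$ are linearly independent over $\kk(\zeta)$.
\end{proof}

In the remainder of this section $\eta_i$ stands for $q^{-2i}t_i$, and
$x^\nu=\prod_ix_{ii}^{\nu_i}\in\cO(B)$. The next lemma is the usual central
character argument, written for comodules.

\begin{lemma}\label{lem-casimir}
Let $\kk=\mc$. Suppose that $0\neq f\in M(t)$ has weight $\nu$ and
$\delta(f)=f\otimes x^\nu$. Then $(q^{2\nu_i}\eta_i)_i$ is a permutation of
$(\eta_i)_i$.
\end{lemma}

\begin{proof}
We use the universal $r$-form of $H$; see \cite[Section 10.1]{ks}. It is a
bilinear form satisfying
\begin{gather*}
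\langle a_1,b_1\rangle a_2b_2=b_1a_1\langle a_2,b_2\rangle,\qquad
\langle Sa,Sb\rangle=\langle a,b\rangle,\\
\langle ab,h\rangle=\langle a,h_1\rangle\langle b,h_2\rangle,\qquad
\langle a,bh\rangle=\langle a_1,h\rangle\langle a_2,b\rangle .
\end{gather*}
On generators we have $\langle x_{ii},x_{jj}\rangle=q^{\delta_{ij}}$ and
$\langle x_{ij},x_{ji}\rangle=q-q^{-1}$ for $i>j$, all other values being
zero. Hence $\langle a,\cdot\rangle$ factors through $\cO(B)$, and
$\langle\cdot,x^\nu\rangle$ is the algebra homomorphism
$x_{ij}\mapsto\delta_{ij}q^{\nu_i}$.

For a coinvariant $z$ and any $g\in A$,
\begin{align*}
g_{(0)}z_1\langle z_2,g_{(1)}\rangle
&=g_2z_1\langle z_2,g_3\rangle\langle z_3,Sg_1\rangle
=z_2g_3\langle z_1,g_2\rangle\langle z_3,Sg_1\rangle\\
&=z_2g_2\langle S(z_1)z_3,Sg_1\rangle=zg .
\end{align*}
Take $z=\tau_r$, let $g$ represent $f$, and pass to $M(t)$. The right side
becomes $e_r(\eta_1,\dots,\eta_N)f$. The left side becomes
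\[
f\cdot e_r(q^{\nu_1-2}x_{11},\dots,q^{\nu_N-2N}x_{NN})
=e_r(q^{2\nu_1}\eta_1,\dots,q^{2\nu_N}\eta_N)f,
\]
by \eqref{eq-diag}. As this holds for every $r$, the lemma follows.
\end{proof}

To pass to arbitrary $\kk$ and $q$ we need a determinant. Fix an interval
$\Pi\subseteq\{1,\dots,N\}$, possibly empty. Call a pair $i<j$, and the
variable $x_{ij}$, \emph{inner} if $i,j\in\Pi$, and \emph{outer} otherwise.
The inner variables and all the $x_{ii}^{\pm1}$ generate a Hopf subalgebra
$C$ of $\cO(B)$. Killing the outer variables defines a Hopf algebra
retraction $\rho:\cO(B)\to C$.

Let $M_\Pi(t)$ be the span of the inner monomials in $M(t)$, and let
$p:M(t)\to M_\Pi(t)$ be the projection induced by $\rho$. The space
$M_\Pi(t)$ is the analogue of $M(t)$ for the block $\Pi\times\Pi$. Its
coaction $\delta_\Pi$ satisfies $\delta_\Pi p=(p\otimes\rho)\delta$.

The ordered outer monomials are a basis of $\cO(B)$ as a left $C$-module.
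They therefore give a basis of $Q=\cO(B)/C^+\cO(B)$, where $C^+$ is the
kernel of the counit $\varepsilon$ of $C$. Let $\pi:\cO(B)\to Q$ be the
quotient map, and set
\[
\Phi_t=(p\otimes\pi)\circ\delta:M(t)\to M_\Pi(t)\otimes Q .
\]
We claim that
\begin{equation}\label{eq-kerphi}
\ker\Phi_t=\core(\ker p).
\end{equation}
One inclusion is clear. For the other, we use Radford's projection
$E(h)=S(\rho(h_1))h_2$ from \cite{r}. It satisfies
$E(ah)=\varepsilon(a)E(h)$ for $a\in C$, so it factors through $\pi$. Also
$h=\rho(h_1)E(h_2)$. Therefore
\[
(p\otimes\id)\delta(f)=\delta_\Pi(p(f_{(0)}))\,(1\otimes E(f_{(1)})),
\]
and this vanishes when $\Phi_t(f)=0$.

The map $\Phi_t$ preserves weights. In each weight $\mu$, its source and
target have monomial bases of the same finite cardinality. Working over
$\Lambda$, we obtain determinants $P_\mu\in\Lambda$. These are relative
versions of the determinants of De Concini and Kac \cite{dk}, and we locate
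their zeros by the method of Kac and Kazhdan \cite{kk}.

\begin{lemma}\label{lem-det}
Each $P_\mu$ is the product of an element $\gamma_\mu\in\mz[q^{\pm1}]$ and
of factors $\eta_i-q^{2m}\eta_j$, with $i<j$ outer and $m\geq1$. The image of
$\gamma_\mu$ under any ring homomorphism to a field is non-zero.
\end{lemma}

\begin{proof}
For diagonal $\xi$ the functional $\ev_\xi$ factors through $p$, so
$\ker\Phi_t\subseteq\ker\bx_B$ by \eqref{eq-kerphi}. Hence, by
Lemma~\ref{lem-leading}(a), $P_\mu$ remains a non-zero polynomial in $t$
under every homomorphism from $\mz[q^{\pm1}]$ to a field. It remains to
prove the factorization.

Take $q\in\mc$ transcendental, and let $t\in\mc^N$ be a zero of $P_\mu$.
By \eqref{eq-kerphi}, $\ker\Phi_t$ is a subcomodule, and it contains a
non-zero vector of weight $\mu$. In the subcomodule generated by this
vector, choose a non-zero weight vector $f$ whose weight $\nu$ has minimal
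height. Then $\delta(f)=f\otimes x^\nu$. Both $\nu$ and $\mu-\nu$ are sums
of roots $\epsilon_j-\epsilon_i$ with $i<j$, so $\nu$ lies in a finite set
depending only on $\mu$.

The weight $\nu$ is not supported on $\Pi$; in particular $\nu\neq0$.
Otherwise, $\Pi$ being an interval, every monomial of weight $\nu$ would be
inner, and we would have $p(f)=f\neq0$.

By Lemma~\ref{lem-casimir}, the zero set of $P_\mu$ is covered by finitely
many linear subspaces
\[
L(\sigma,\nu)=\{t\mid\eta_{\sigma(i)}=q^{2\nu_i}\eta_i\text{ for all }i\},
\]
where $\sigma$ is a permutation and $\nu$ is as above. The dimension of
$L(\sigma,\nu)$ is the number of cycles of $\sigma$ on which the $\nu_i$ sum
to zero. Since $\nu\neq0$ and $\sum_i\nu_i=0$, this number is at most $N-1$.
Equality forces $\sigma=(i\,j)$ and $\nu=m(\epsilon_j-\epsilon_i)$, with
$i<j$ outer and $m\geq1$. In that case $L(\sigma,\nu)$ is the hyperplane
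$\eta_i=q^{2m}\eta_j$.

Every irreducible component of the hypersurface $P_\mu=0$ is therefore such
a hyperplane. This gives the factorization with $\gamma_\mu\in\mc$. Each
linear factor is monic in $t_i$ up to a power of $q$, so division shows that
$\gamma_\mu\in\mz[q^{\pm1}]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-borel}]
Let $t$ be the diagonal of $\xi$, and take $\Pi=\{i\mid t_i=0\}$. For an
outer pair $i<j$, at least one of $\eta_i,\eta_j$ is non-zero. So
$q$-regularity gives $\eta_i\neq q^{2m}\eta_j$ for all $m\geq1$. By
Lemma~\ref{lem-det}, $\Phi_t$ is injective.

Let $W=\ker\bx_B$. The functional $\ev_\xi$ factors through $p$, so $p(W)$
is a subcomodule of $M_\Pi(t)$ on which $\ev_\xi$ vanishes. Apply
Lemma~\ref{lem-leading}(b) to the nilpotent block of $\xi$ to get $p(W)=0$.
(When $|\Pi|\leq1$ we have $M_\Pi(t)=\kk$, and this is trivial.) Thus
$W\subseteq\core(\ker p)=\ker\Phi_t=0$.
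\end{proof}

\section{The image of the co-orbit map}\label{sec-proof}

We first show that kernel and image behave classically at the same diagonal
points. A comparison of dimensions with a classical situation is used in a
similar way in \cite{bk}.

\begin{proposition}\label{prop-image}
For diagonal $\xi$, we have $\ker\bx=I(\xi)$ if and only if $\im\bx=\odg$.
\end{proposition}

\begin{proof}
Let $t$ be the diagonal of $\xi$. Suppose that $\im\bx=\odg$. Then $\bx_B$
maps $M(t)$ onto the part of $\cO(B)$ of row degree zero. That part has the
basis $x^{-\row(v)}v$, where $v$ runs over the basis monomials of $M(t)$. So
$\bx_B$ is a weight-preserving surjection between spaces whose weight spaces
have equal finite dimensions. It is therefore injective, and
Corollary~\ref{cor-borel} applies.

For the converse, let $L^d$ be the part of $H^{(d)}$ of row degree zero.
The $L^d$ are right subcomodules with monomial bases, and their union is
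$\odg$. Comodule maps $L^d\to H$ correspond to linear forms $\lambda$ on
$L^d$, via $v\mapsto\lambda(v_1)v_2$. Such a map takes values in $\odg$
exactly when $\lambda$ vanishes in all non-zero column degrees. Hence
\[
n_d:=\dim\mathrm{Hom}^H(L^d,\odg)
\]
is finite and independent of $\kk$ and $q$.

Over $\Lambda$, the comodule $A/I_{c(t)}$ is free on the reduced monomials,
by Lemma~\ref{lem-basis}(a). Embed $\Lambda$ in $\mc$. At the resulting
complex point, $A/I_{c(t)}\cong\odg$ by \cite[Corollary 5.8]{dfl}. So at
that point there are $n_d$ independent comodule maps $L^d\to A/I_{c(t)}$.
They take values in the span $F$ of finitely many reduced monomials. For a
linear map $L^d\to F$, being a comodule map is a finite system of linear
equations with coefficients in $\Lambda$. Specializing to the given $\kk$,
$q$ and $\xi$, we obtain
\[
\dim\mathrm{Hom}^H(L^d,A/I(\xi))\geq n_d .
\]
If $\ker\bx=I(\xi)$, then composition with $\bx$ embeds this space in
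$\mathrm{Hom}^H(L^d,\odg)$, and the embedding must be onto. In particular,
the inclusion of $L^d$ in $\odg$ factors through $\bx$. So
$L^d\subseteq\im\bx$ for all $d$.
\end{proof}

Next we bound the image when an inequality in the definition of
$q$-regularity fails. We need two facts from \cite[Section 3]{dfl}, in
particular its Proposition 3.1. They concern $N=2$, a complex $q$ that is
not a root of unity, and an invertible diagonal $\xi$.
\begin{itemize}
\item[(F1)] If $\eta_1/\eta_2$ is not a power of $q^2$, then
$\ker\bx=I(\xi)$.
\item[(F2)] If $\eta_1=q^{2m}\eta_2$ with $m\geq1$, then $\im\bx$ is the
direct sum of simple comodules of dimensions $1,3,\dots,2m-1$.
\end{itemize}

\begin{proposition}\label{prop-small}
Let $\xi$ be an upper triangular monotone matrix of rank at least $N-1$.
Suppose that $\eta_i=q^{2m}\eta_j\neq0$, where $i<j$ and $m\geq1$. Put
$b(d)=\binom{d+N-1}{N-1}$. Then, for $d\geq m$,
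\begin{equation}\label{eq-bound}
\dim\bx(A^{\leq d})\leq b(d)^{N-2}\bigl(b(d)^2-b(d+m)\,b(d-m)\bigr).
\end{equation}
The right side is $O(d^{N^2-N-2})$.
\end{proposition}

\begin{proof}
The last assertion holds because $b$ is a polynomial of degree $N-1$, and
the two highest terms cancel in $b(d)^2-b(d+m)b(d-m)$.

For $1\leq a<N$, let $H_a$ be the Hopf algebra quotient of $H$ in which all
off-diagonal variables except $x_{a,a+1}$ and $x_{a+1,a}$ are killed. It is
the tensor product of $\cO(GL_q(2))$ with a Laurent polynomial ring. For
diagonal $\xi$, the map $\bx$ induces a co-orbit map $\bx_a$ on the image of
$A$ in $H_a$. This is the tensor product of the co-orbit map of the
$2\times2$ block with evaluation of the other diagonal variables.

\emph{Step 1.} Assume that $\kk=\mc$, $q$ is transcendental, $\xi$ is
diagonal, and $j=i+1$. Regard $H^{(d)}$ as a left $H_i$-comodule. It is
semisimple, and the diagonal subgroup grades it by row degree. Let $U$ be
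the sum of its simple subcomodules of dimension at most $2m-1$.

We have $\Delta\bx(f)=\bx(f_{(0)})\otimes f_{(1)}$. So the left coaction of
$H_i$ maps $\im\bx$ into $(\im\bx_i)\otimes H$. By (F2), $\im\bx_i$ lies in
the sum of the coefficient coalgebras of simple comodules of dimension at
most $2m-1$. Together with \eqref{eq-Hd}, this shows that $\bx(A^{\leq d})$
lies in the part of $U$ of row degree zero.

Set $\theta=\epsilon_i-\epsilon_{i+1}$. A simple $H_i$-comodule in which the
degree $0$ or $m\theta$ occurs has the degrees
$l\theta,(l-1)\theta,\dots,-l\theta$, each once, for some $l\geq0$. It has
dimension greater than $2m-1$ exactly when $m\theta$ occurs. Hence the part
of $U$ of row degree zero has dimension equal to the difference between the
dimensions of $H^{(d)}$ in row degrees $0$ and $m\theta$. Counting monomials
gives the right side of \eqref{eq-bound}.

\emph{Step 2.} Assume that $\kk=\mc$, $\xi$ is diagonal, and $q$ and the
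$\eta_a$ with $a\neq i$ are algebraically independent. Suppose that
$\eta_a/\eta_{a+1}$ is not a power of $q^2$, and let $\xi'$ be the diagonal
point obtained by exchanging $\eta_a$ and $\eta_{a+1}$. The values of the
two coinvariants of the $2\times2$ block are symmetric in
$\eta_a,\eta_{a+1}$. So $\ker\bx_a=\ker\beta_a^{\xi'}$ by (F1). It follows
that $\ev_{\xi'}$ vanishes on the subcomodule $\ker\bx$, whence
$\ker\bx\subseteq\ker\beta^{\xi'}$. By symmetry the two kernels are equal.

Such exchanges move $\eta_j$ past $\eta_{j-1},\dots,\eta_{i+1}$ into
position $i+1$. Step 1 now gives \eqref{eq-bound}.

\emph{Step 3.} In the general case, let $\Pi=\{a\mid\xi_{aa}=0\}$, so that
$i,j\notin\Pi$. For any $t$, composing $\beta$ with the projection of $A$
onto $M_\Pi(t)$ gives a map
\[
\Theta_t:A^{\leq d}\to M_\Pi(t)\otimes H^{(d)} .
\]
Consider it over the domain $\Lambda/(\eta_i-q^{2m}\eta_j)$, and embed this
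domain in $\mc$. The resulting diagonal matrix $\xi^\circ=\mathrm{diag}(t)$
is as in Step 2, and its $\Pi\times\Pi$ block is $q$-regular. The image of
$\ker\beta^{\xi^\circ}$ in $M_\Pi(t)$ is a subcomodule killed by
$\ev_{\xi^\circ}$. It is zero, by Proposition~\ref{prop-borel} applied to
that block. Thus $\Theta_t$ vanishes on $\ker\beta^{\xi^\circ}\cap A^{\leq d}$.
By Step 2, the rank of $\Theta_t$ is at most the right side of
\eqref{eq-bound}.

Now specialize to $\kk$, sending $t$ to the diagonal of $\xi$. The bound on
the rank persists. Since $\ev_\xi$ factors through $M_\Pi(t)$, the
restriction of $\bx$ to $A^{\leq d}$ factors through $\Theta_t$. This proves
\eqref{eq-bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The assignment $x_{ij}\mapsto x_{N+1-i,N+1-j}$ defines a Hopf algebra
isomorphism $\cO(GL_q)\to\cO(GL_{q^{-1}})$. It sends each $\tau_r$ to a
non-zero multiple of its counterpart, and exchanges upper and lower
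triangular points. It reverses the sequence $(\eta_i)$ and multiplies it by
$q^{2N+2}$, so it matches $q$-regular points with $q^{-1}$-regular points.
We may therefore assume that $\xi$ is upper triangular whenever its rank is
at least $N-1$.

Proposition~\ref{prop-borel} and Corollary~\ref{cor-borel} show that (i)
implies (ii). If (ii) holds, then $\dim\bx(A^{\leq d})$ is the number of
reduced monomials of degree at most $d$, by Lemma~\ref{lem-basis}(a). This
gives (iii). If (i) fails, then $\dim\bx(A^{\leq d})=O(d^{N^2-N-2})$ by
Proposition~\ref{prop-rank} or Proposition~\ref{prop-small}, so (iii) fails.
For diagonal $\xi$, the equivalence of (ii) and (iv) is
Proposition~\ref{prop-image}.
\end{proof}

\section{The coaction $\alpha$ and the case $q=-1$}

Put $\alpha^\xi=(\ev_\xi\otimes\id)\circ\alpha$ and
$\sigma_r=\sum_{|J|=r}[J|J]$.

\begin{corollary}
Let $\xi$ be monotone. Then $\ker\alpha^\xi=\sum_rA(\sigma_r-\sigma_r(\xi))$
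if and only if $\xi$ has rank at least $N-1$ and
$\xi_{ii}\neq q^{-2m}\xi_{jj}$ whenever $i<j$, $m\geq1$ and $\xi_{ii}\neq0$.
For diagonal $\xi$, this is also equivalent to $\im\alpha^\xi=\odg$.
\end{corollary}

\begin{proof}
The opposite algebra of $H$ is $\cO(GL_{q^{-1}})$. It has the same
generators, comultiplication and quantum minors, and its antipode is
$S^{-1}$. Written in terms of the product of $H$, its adjoint coaction is
$\tilde\beta(h)=h_2\otimes h_3S^{-1}(h_1)$.

Let $\lambda$ be the automorphism $x_{ij}\mapsto q^{2i}x_{ij}$ of $A$. Since
$S^2(x_{ij})=q^{2(i-j)}x_{ij}$, we have
$\tilde\beta\lambda=(\lambda\otimes\id)\alpha$. Hence
$\alpha^\xi=\tilde\beta^{\tilde\xi}\lambda$, where
$\tilde\xi_{ij}=q^{-2i}\xi_{ij}$. Moreover $\lambda(\sigma_r)$ is the
coinvariant $\tau_r$ for the parameter $q^{-1}$. Apply
Theorem~\ref{thm-main} to $q^{-1}$ and $\tilde\xi$, for which the scalars
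$\eta_i$ are the $\xi_{ii}$.
\end{proof}

Non-monotone points exist only for $q=\pm1$, and $q=1$ is the classical
case. If $q=-1\neq1$, the points are all the matrices with at most one
non-zero entry in each row and column. Such a matrix $\xi$ determines a
partial permutation. Form $\xi^\sharp$ by changing the sign of one entry in
each of its cycles of even length.

\begin{proposition}
Let $q=-1\neq1$, and let $\xi$ be a point of $M_q$. There is a
degree-preserving linear isomorphism from $A$ to the commutative coordinate
ring of $N\times N$ matrices that takes $\ker\bx$ and $I(\xi)$ to their
classical counterparts for $\xi^\sharp$. In particular, over $\mc$ we have
$\ker\bx=I(\xi)$ if and only if the centralizer of $\xi^\sharp$ has
dimension $N$.
\end{proposition}

\begin{proof}
Let $\chi$ be the bicharacter of $\mz^N$ with $\chi(\epsilon_i,\epsilon_j)=-1$
for $i>j$ and $\chi(\epsilon_i,\epsilon_j)=1$ otherwise. We realize $H$ as
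the coalgebra $\cO(GL_N)$, with the twisted product and antipode
\begin{align*}
a*b&=\chi(\row(a),\row(b))\,\chi(\col(a),\col(b))\,ab,\\
S_*(a)&=\chi(\row(a),\row(a))\,\chi(\col(a),\col(a))\,S(a),
\end{align*}
for bihomogeneous $a,b$. Juxtaposition and $S$ now refer to the classical
structure. Quantum minors become ordinary minors, so the $\tau_r$ are the
classical invariants.

Define an involution by $\vartheta(a)=\chi(\row(a),\col(a)-\row(a))\,a$.
The displayed formulas give
\[
\beta=(\vartheta\otimes\id)\circ\beta_{\mathrm{cl}}\circ\vartheta,\qquad
\vartheta(z*a)=z\,\vartheta(a)\quad\text{for $z$ of weight zero},
\]
where $\beta_{\mathrm{cl}}$ is the classical coaction.

We compare the functionals $\ev_\xi\circ\vartheta$ and $\ev_{\xi^\sharp}$,
the latter being classical evaluation. Both vanish on monomials involving a
variable outside the support of $\xi$. On the other monomials they are
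non-zero and agree up to sign. Let $z$ be the ordinary product of the
variables along a cycle. Their $*$-product, taken in increasing order of
rows, is $z$ times the sign of the cycle. So $\ev_\xi(z)=z(\xi^\sharp)$, and
multiplication by $z$ scales both functionals by this number.

Two monomials in the support that have the same weight differ by a product
of integer powers of such elements $z$. Hence the functionals agree up to a
single sign on each weight space, and this sign is $+1$ in weight zero. It
follows that their kernels have the same core for $\beta_{\mathrm{cl}}$, and
that $\tau_r(\xi)=\tau_r(\xi^\sharp)$. Thus $\vartheta$ is the required
isomorphism.

For the last assertion, if the centralizer of $\xi^\sharp$ has dimension
$N$, apply \cite[Theorem 10]{k}. Otherwise the orbit of $\xi^\sharp$ has
smaller dimension than the variety of matrices with its characteristic
polynomial, so the two ideals differ.
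\end{proof}

\end{document}
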